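\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\om}{\omega}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\tame}{\mathrm{tame}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Finiteness of alternative ECH capacities]{Finiteness of the alternative ECH capacities\\ of closed $4$-manifolds with $b_2^+>1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The alternative ECH capacities of a closed symplectic $4$-manifold are finite exactly when every point lies on a $J$-holomorphic curve whose area is bounded independently of the point and of the compatible almost complex structure $J$. They are known to be finite when $b_2^+=1$, and infinite for certain irrational symplectic forms. We decide their finiteness for all K\"ahler surfaces, and more generally for all forms taming a complex structure: they are finite if and only if $b_2^+=1$. In particular, they are infinite for the standard $4$-torus. We then show that this criterion is false for general symplectic $4$-manifolds. On a manifold with the cohomology ring of the $4$-torus, we exhibit a connected family of symplectic forms for which finiteness is equivalent to a rationality condition. In the finite case, curves of bounded area pass through every point for every tame $J$, although all Gromov--Taubes invariants with point constraints vanish.
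\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The finiteness problem}
Let $(X,\om)$ be a closed connected symplectic $4$-manifold, and write $\vol(X,\om)=\frac12\int_X\om^2$. By a \emph{$J$-curve} we mean a $J$-holomorphic map from a closed, possibly disconnected, Riemann surface to $X$ that is nonconstant on each component. Its \emph{area} is the integral of $\om$. For $k\geq1$, the alternative ECH capacities of Hutchings~\cite{Hu} are
\[
c_k^{\Alt}(X,\om)=\sup_{J,\;x_1,\dots,x_k}\;\inf\Big\{\int_C\om \;:\; C \text{ is a $J$-curve through } x_1,\dots,x_k\Big\},
\]
where $J$ ranges over the $\om$-compatible almost complex structures, the $x_i$ are distinct points, and $\inf\emptyset=\infty$. Letting $J$ range over all $\om$-tame structures defines numbers $c_k^{\tame}\geq c_k^{\Alt}$. Both sequences satisfy $c_1\leq c_k\leq kc_1$, so their finiteness does not depend on $k$.

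Hutchings asked whether these capacities are always finite (see~\cite[Section 1.2]{Be}). For closed manifolds, the best results known to us are due to Beiner~\cite[Theorems 3 and 4]{Be}. If $b_2^+(X)=1$, then Seiberg--Witten wall-crossing makes the capacities finite, and they obey the Weyl law
\begin{equation}\label{eq:Weyl}
c_k^{\Alt}(X,\om)=\sqrt{4k\vol(X,\om)}+O(1).
\end{equation}
In the other direction, the capacities are infinite if $X$ contains a Zehnder torus hypersurface, that is, a $3$-torus on which $\om$ is linear with rationally independent periods. Such a hypersurface never exists when $[\om]$ is rational. Beiner also shows that $c_k^{\tame}=\infty$ in many cases, using the almost complex structures that Lee and Parker~\cite{LP} attach to holomorphic $2$-forms. These structures are not compatible with the K\"ahler form, so that argument gives no information about $c_k^{\Alt}$; see~\cite[Remark 3.17]{Be}.

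This leaves two questions. Which K\"ahler surfaces have finite capacities? Can a closed manifold with $b_2^+>1$ have finite capacities at all? We answer both. The answer to the first is as follows.

\begin{theorem}[K\"ahler surfaces]\label{thm:Kahler}
Let $(X,\om)$ be a closed connected symplectic $4$-manifold such that $\om$ tames an integrable complex structure. Then the capacities $c_k^{\Alt}(X,\om)$ are finite if and only if $b_2^+(X)=1$.
\end{theorem}

Thus the capacities are infinite for every linear symplectic $4$-torus, every K\"ahler K3 surface, and every projective surface with $p_g>0$. The new implication comes from a perturbation result that does not use integrability.

\begin{prop}[Perturbation near a point]\label{prop:perturbation}
Let $J$ be compatible with $\om$, let $\zeta$ be a closed $J$-anti-invariant $2$-form, and let $p$ be a point at which $\zeta\neq0$. Given $L>0$, there is a smooth family $J_t$ of $\om$-compatible structures with $J_0=J$ such that, for all small $t\neq0$, no $J_t$-curve of area at most $L$ passes through $p$. We may take $J_t=J$ outside any given neighborhood of $p$.
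\end{prop}

When $b_2^+>1$, all Gromov--Taubes invariants with point constraints vanish~\cite{Ta1,Ta3}. Together with Theorem~\ref{thm:Kahler}, this suggests that the answer to the second question should be no. Our second theorem shows that it is yes. Throughout, $S^1=\R/\Z$.

\begin{theorem}[A rationality criterion with $b_2^+=3$]\label{thm:finite}
There is a closed oriented $3$-manifold $Y$, with a fibration $t:Y\to S^1$, such that $X=S^1_\theta\times Y$ has the cohomology ring of $T^4$ and the following holds. Let $\eta$ be a closed $2$-form on $Y$ that is positive on the fibers, let $\alpha$ be a closed $1$-form with $\alpha\wedge\eta>0$, and set
\[
\om=\eta+d\theta\wedge\alpha .
\]
\begin{enumerate}[(a)]
\item If $[\alpha]$ is a real multiple of a rational class, then $c_k^{\Alt}(X,\om)\leq c_k^{\tame}(X,\om)<\infty$ for all $k$.
\item If $\alpha=dt$, then both $c_k^{\Alt}$ and $c_k^{\tame}$ obey the Weyl law~\eqref{eq:Weyl}.
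\item If $[\alpha]$ is not a real multiple of a rational class, then $c_k^{\Alt}(X,\om)=\infty$ for all $k$.
\end{enumerate}
\end{theorem}

In particular, finiteness is not determined by the smooth manifold, and it is not preserved by small deformations of the symplectic form.

The curves in part (a) are found in another manifold. For every tame $J$, the manifold $X$ contains four disjoint $J$-holomorphic tori in fixed homology classes. After passing to a finite cover, we glue these tori to each other in pairs. The result has $b_2^+=1$, so it contains many curves, and these converge to curves in $X$ as the gluing region shrinks. To put a tame $J$ in standard form along the tori, we use the preparation lemma of Chakravarthy, Payette and Pinsonnault~\cite{CPP}.

\begin{remark}
The preparation lemma and the tamed-to-compatible theorem~\cite{OA} are needed only for the assertions about $c_k^{\tame}$. The statements about $c_k^{\Alt}$ do not depend on them. We do not obtain a criterion for finiteness that applies to all closed symplectic $4$-manifolds.
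\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminary considerations}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

All almost complex structures are smooth. We write $K$ for the canonical class, and we identify $H_2$ with $H^2$ by Poincar\'e duality. For positivity of intersections, the adjunction inequality and transversality for simple curves, see~\cite{MS1,We}.

\subsection{Compatible structures and self-dual forms}\label{subsec:linear}
Let $J$ be compatible with $\om$, and let $g$ be the associated metric. Every $2$-form is uniquely the sum of a multiple of $\om$, a $J$-anti-invariant form, and an anti-self-dual form. The anti-invariant forms are exactly the self-dual forms orthogonal to $\om$, and they vanish on $J$-complex lines.

Conversely, a rank $3$ subbundle of $\Lambda^2T^*X$ on which the wedge product is positive definite is the bundle of self-dual forms of a unique conformal structure. If this subbundle contains $\om$, then there is a unique orthogonal almost complex structure whose fundamental form is a positive multiple of $\om$. This structure is compatible with $\om$ and depends smoothly on the subbundle.

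\subsection{Compactness}
We use the following three facts.
\begin{enumerate}[(C1)]
\item Let $J_n\to J$ in $C^0$ on a closed $4$-manifold, with $J$ tamed by $\om$. Let $C_n$ be simple $J_n$-curves with connected domains and bounded areas. Then a subsequence has constant homology class and converges, as currents and as sets, to a $J$-curve in that class. Indeed, the area bound leaves finitely many classes, and adjunction then bounds the genus. Gromov compactness for $C^0$-convergent structures is proved in~\cite{IS}.

\item Let $J$ be compatible with a symplectic form on a $4$-manifold $U$, and let $U_1\subset U_2\subset\cdots$ be open sets exhausting $U$. Any sequence of relatively closed $J$-holomorphic subvarieties $C_n\subset U_n$ of bounded area has a subsequence that converges on compact sets, as currents and as sets, to a relatively closed $J$-holomorphic subvariety of $U$ with multiplicities~\cite[Proposition 3.3]{Ta2}. No genus bound is required.

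\item Let $W$ be a complex curve in a complex surface $U$. If $C$ is an analytic curve in $U\setminus W$ with finite area for a Hermitian metric on $U$, then its closure is an analytic curve in $U$~\cite{Bi}.
\end{enumerate}

\subsection{Curves in manifolds with \texorpdfstring{$b_2^+=1$}{b2+=1}}
By~\cite{OA}, an almost complex structure on a closed $4$-manifold that is tamed by a symplectic form $\om$ is compatible with some symplectic form. When $b_2^+=1$, this form can be chosen cohomologous to $\om$.

\begin{prop}[Taubes, Li--Liu]\label{prop:SW}
Let $(Z,\om)$ be a closed connected symplectic $4$-manifold with $b_2^+=1$. Suppose that $B\in H_2(Z;\Z)$ satisfies
\[
B\cdot B-K\cdot B\geq 2k+b_1(Z)\qquad\text{and}\qquad [\om]\cdot B>[\om]\cdot K .
\]
Then, for every $\om$-tame $J$, any $k$ points of $Z$ lie on a $J$-curve in class $B$.
\end{prop}

\begin{proof}
By the result just quoted, we may assume that $J$ is compatible with $\om$. Evaluate the Seiberg--Witten invariants of the class $B$ on the product of a basis of $H_1(Z;\Z)/\text{torsion}$ and of $\frac12(B\cdot B-K\cdot B-b_1)\geq k$ point classes. By the wall-crossing formula, the values in the two chambers differ by $\pm1$~\cite[Section 3]{LL}. Hence either $B$ or $K-B$ has a nonzero invariant in the symplectic chamber. By~\cite[Theorem 1.3]{Ta1}, that class is represented by a $J$-curve meeting the point constraints. It cannot be $K-B$, which has negative area.
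\end{proof}

\subsection{Normal form along a curve of square zero}
Let $D(\delta)\subset\mathbb{C}$ be the open disc of area $\delta$.

\begin{lemma}\label{lem:normal}
Let $J$ be tamed by $\om$, and let $W$ be an embedded $J$-curve whose components have self-intersection zero. Write $j=J|_{TW}$. Then there are
\begin{enumerate}[(i)]
\item a symplectic form $\om'$, cohomologous to $\om$ and taming $J$;
\item an identification of a neighborhood of $W$ with $W\times D(\delta)$ under which $\om'$ is a product form;
\item $\om'$-tame structures $J_n\to J$ in $C^0$, each equal to $j\oplus i$ near $W$.
\end{enumerate}
If $J$ is compatible with $\om$, we can take $\om'=\om$ and all $J_n$ compatible.
\end{lemma}

\begin{proof}
The preparation lemma~\cite[Lemma 1.3 and Theorem 4.1]{CPP} provides a cohomologous form $\om'$ that tames $J$ and is compatible with $J$ on $T_xX$ for all $x\in W$. The change is supported near $W$, so the components can be treated one at a time. If $J$ is compatible with $\om$, we omit this step.

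The $\om'$-normal bundle of $W$ is now a Hermitian line bundle of degree zero on each component. Choose a unitary trivialization. The symplectic neighborhood theorem~\cite[Theorem 3.4.10]{MS2} gives an identification as in (ii) whose derivative along $W$ is this trivialization. Thus $J$ agrees with $I=j\oplus i$ along $W$.

The map $J\mapsto S=(I+J)^{-1}(I-J)$ identifies the tame structures with the $I$-antilinear endomorphisms of norm less than $1$, and the compatible structures with the symmetric ones among these. Our $S$ vanishes along $W$. Define $J_n$ by replacing $S$ with $\chi_nS$, where $0\leq\chi_n\leq1$ vanishes near $W$ and equals $1$ outside $W\times D(\delta/2n)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Infinite capacities via anti-invariant forms}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

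As in~\cite{LP}, we exclude curves by perturbing $J$ so that a closed form would have nonzero integral over them. For a perturbation through compatible structures, the invariant part that $\zeta$ acquires is trace-free, so it cannot be positive on all complex lines. We only need its integral to be positive on the curves of bounded area through one point, and this can be arranged.

\subsection{Proof of Proposition~\ref{prop:perturbation}}
Let $U$ be a small open ball around $p$ on which $\zeta$ does not vanish.

\medskip
\emph{Step 1 -- A function of mean zero.} We construct $f\in C^\infty_c(U)$ with $\int_Xf\om^2=0$ such that
\begin{equation}\label{eq:f}
\int_Cf\om\geq1\quad\text{for every $J$-curve $C$ through $p$ of area at most $L$.}
\end{equation}
By monotonicity, there are $c,r_0>0$ such that every $J$-curve through $p$ has area at least $cr^2$ in the metric ball $B_r(p)$, for all $r\leq r_0$. We take $r_0$ so small that $B_{3r_0}(p)\subset U$. Fix a nonzero function $0\leq\psi\leq1$ with compact support in $U\setminus\overline{B_{2r_0}(p)}$. Let $0\leq\chi_r\leq1$ be equal to $1$ on $B_r(p)$ and supported in $B_{2r}(p)$. Set $f=a_r\chi_r-\psi$, where $a_r$ is determined by $\int_Xf\om^2=0$. Then $a_r\geq c'r^{-4}$ for some $c'>0$ independent of $r$. Hence
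\[
\int_Cf\om\geq cc'r^{-2}-L,
\]
which gives~\eqref{eq:f} once $r$ is small. We fix such an $r$.

\medskip
\emph{Step 2 -- An anti-self-dual form.} The form $f\om^2$ is the differential of a $3$-form with compact support in $U$. Since $\wedge\,\om:\Lambda^1\to\Lambda^3$ is an isomorphism, there is a $1$-form $\lambda$ with compact support in $U$ such that $d\lambda\wedge\om=f\om^2$. By Section~\ref{subsec:linear},
\[
d\lambda=f\om+\sigma-\beta,
\]
with $\sigma$ anti-invariant and $\beta$ anti-self-dual. Both are compactly supported in $U$. Stokes' theorem and~\eqref{eq:f} give
\begin{equation}\label{eq:beta}
\int_C\beta=\int_Cf\om\geq1
\end{equation}
for every $J$-curve $C$ through $p$ of area at most $L$.

\medskip
\emph{Step 3 -- The perturbation.} Let $\zeta'=\zeta(J\cdot,\cdot)$. This is an anti-invariant form, orthogonal to $\zeta$ and of the same norm. On $U$, the three forms
\[
\om,\qquad \zeta-t\beta,\qquad\zeta'
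\]
have pairwise vanishing wedge products. For small $t$ their squares are positive, so they determine an $\om$-compatible structure $J_t$ on $U$. It equals $J$ wherever $t\beta=0$, and we extend it by $J$ to all of $X$. The form $\zeta-t\beta$ is $J_t$-anti-invariant on $X$. Therefore
\begin{equation}\label{eq:identity}
[\zeta]\cdot[C]=t\int_C\beta\quad\text{for every $J_t$-curve $C$.}
\end{equation}

\medskip
\emph{Step 4 -- Conclusion.} Suppose that there are nonzero $t_n\to0$ and $J_{t_n}$-curves $C_n$ through $p$ of area at most $L$. We may assume that each $C_n$ is simple with connected domain. By (C1), we may also assume that they lie in one class $A$ and converge to a $J$-curve $C$ in class $A$ through $p$. As $\zeta$ is $J$-anti-invariant, $[\zeta]\cdot A=0$. By~\eqref{eq:identity}, $\int_{C_n}\beta=0$ for all $n$. Hence $\int_C\beta=0$, contradicting~\eqref{eq:beta}. \qed

\subsection{Proof of Theorem~\ref{thm:Kahler}}
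If $b_2^+=1$, the capacities are finite by~\cite[Theorem 4]{Be}. Suppose that $b_2^+>1$ and that $\om$ tames the complex structure $I$. By Li and Zhang~\cite{LZ}, the surface $(X,I)$ is K\"ahler, and
\[
[\om]=[\om_0]+[\re\Omega]
\]
for a K\"ahler form $\om_0$ and a holomorphic $2$-form $\Omega$. The form $\om_0+\re\Omega$ also tames $I$, so the segment joining it to $\om$ consists of cohomologous symplectic forms. By Moser's theorem we may assume that $\om=\om_0+\re\Omega$.

If $\Omega=0$, take $J=I$ and let $\zeta$ be the real part of a nonzero holomorphic $2$-form. Such a form exists because $b_2^+=1+2p_g$.

If $\Omega\neq0$, note that $\om$ is self-dual and nowhere zero for the K\"ahler metric. It therefore determines an orthogonal structure $J$ that is compatible with $\om$. The closed form $\zeta=\im\Omega$ is self-dual and pointwise orthogonal to $\om$, so it is $J$-anti-invariant.

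In both cases, Proposition~\ref{prop:perturbation} shows that $c_1^{\Alt}(X,\om)\geq L$ for every $L$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Initial considerations towards Theorem~\ref{thm:finite}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we construct $X$, prove part (c) of Theorem~\ref{thm:finite}, and find the four tori used in parts (a) and (b).

\subsection{The manifold}
Our $X$ is obtained from $T^4$ by four knot surgeries, in the sense of Fintushel and Stern~\cite{FS}, with the figure-eight knot. We describe it directly.

Consider the fibration $t:T^3=S^1\times T^2\to S^1$ and the following classes in $H_1(T^3;\Z)=\Z\oplus\Z^2$:
\[
\gamma_1=(1,1,0),\qquad\gamma_2=(1,0,1),\qquad\gamma_3=(1,-1,-1),\qquad\gamma_4=(1,0,0).
\]
The first three are linearly independent, and
\begin{equation}\label{eq:barycenter}
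3\gamma_4=\gamma_1+\gamma_2+\gamma_3 .
\end{equation}
Represent the $\gamma_i$ by disjoint sections of $t$. Choose a vector field $R_0$ with $dt(R_0)=1$ that, on a tubular neighborhood of each section, is the suspension of a small nontrivial rotation of a disc.

Let $F$ be a torus with an open disc removed. Let $h:F\to F$ be a diffeomorphism that equals this rotation near $\partial F$ and acts on $H_1(F;\Z)$ by $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Define $Y$ by replacing each of the four solid tori with the mapping torus of $h$. Then $Y$ fibers over $S^1$ with fiber of genus $5$. We record two properties.
\begin{enumerate}[(Y1)]
\item The monodromy of $Y$ has infinite order on the homology of the fiber, since $h_*$ has infinite order.
\item There is a fiberwise map $Y\to T^3$ that is the identity away from the surgeries and sends each mapping torus to the solid torus it replaced. Since $\det(h_*-1)=-1$, the mapping torus of $h$ is a homology circle, so this map is an isomorphism on homology. Since no eigenvalue of $h_*$ is a root of unity, the mapping torus of every power $h^n$, $n\geq1$, is a rational homology circle. Hence the pullback of our map to any finite cover of $T^3$ is an isomorphism on rational homology.
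\end{enumerate}
In particular, $X=S^1\times Y$ has the cohomology ring of $T^4$. It is aspherical. We identify $H_1(Y;\Z)$ with $\Z^3$, write $s\in H_1(X;\Z)$ for the class of the factor $S^1$, and set
\[
A_i=s\times\gamma_i\in H_2(X;\Z).
\]
These classes are distinct and primitive, and $A_i\cdot A_j=0$ for all $i,j$.

\begin{lemma}\label{lem:odd}
Let $R$ be a vector field on $Y$ with $dt(R)=1$ whose return map has nondegenerate fixed points. Then $R$ has an odd number of closed orbits in each class $\gamma_i$.
\end{lemma}

\begin{proof}
For any vector field with $dt(R)=1$, let $\ell_i$ be the total index of those fixed points of the return map whose orbit lies in class $\gamma_i$. By homotopy invariance of the fixed point index, $\ell_i$ does not depend on $R$. The corresponding number for $T^3$ is zero, as one sees from a linear field without closed orbits.

On $Y$, use the field that equals $R_0$ away from the surgeries and is the suspension of $h$ inside them. The $i$th surgery changes only orbits in class $\gamma_i$. It replaces a rotation of a disc, which has Lefschetz number $1$, by $h$, which has Lefschetz number $1-3=-2$. Hence $\ell_i=-3$. Every nondegenerate fixed point has index $\pm1$, so their number is odd.
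\end{proof}

\subsection{The irrational case}\label{subsec:irrational}
Let $\om=\eta+d\theta\wedge\alpha$ be as in Theorem~\ref{thm:finite}. Let $R$ span $\ker\eta$, with $\alpha(R)=1$. Fix an $\eta$-compatible complex structure $j$ on $\ker\alpha\subset TY$. For $0<\epsilon\leq1$, define an $\om$-compatible structure by
\begin{equation}\label{eq:Jeps}
J_\epsilon\partial_\theta=\epsilon R,\qquad J_\epsilon|_{\ker\alpha}=j .
\end{equation}
The form $\eta$ is nonnegative on $J_\epsilon$-complex lines and vanishes only on $\langle\partial_\theta,R\rangle$. Hence:
\begin{equation}\label{eq:orbit tori}
\text{a $J_\epsilon$-curve $C$ with $\textstyle\int_C\eta=0$ is supported on tori $S^1\times(\text{closed orbit of }R)$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:finite}(c)]
Fix $L>0$. In the metric determined by $J_\epsilon$, the splitting $\langle\partial_\theta\rangle\oplus\langle R\rangle\oplus\ker\alpha$ is orthogonal and $|R|=\epsilon^{-1/2}$. So the norm of any form pulled back from $Y$ is bounded independently of $\epsilon$, while $|\alpha|=\sqrt\epsilon$.

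Let $C$ be a $J_\epsilon$-curve of area at most $L$, and let $a\in H_2(Y;\Z)$ be the projection of its class. By the first bound, $a$ lies in a finite set that does not depend on $\epsilon$. By the second, $\langle[\alpha\wedge\beta],a\rangle=O(\sqrt\epsilon)$ for each fixed closed $1$-form $\beta$ on $Y$. For small $\epsilon$ we conclude that
\[
\langle[\alpha]\cup b,a\rangle=0\quad\text{for all }b\in H^1(Y;\R).
\]
By (Y2), a nonzero class $a$ defines a nonzero integral alternating form on $H^1(Y;\R)=\R^3$. The kernel of such a form is a rational line, so it does not contain $[\alpha]$. Thus $a=0$, and $\int_C\eta=0$.

By~\eqref{eq:orbit tori}, the curve $C$ lies over closed orbits of $R$ of period at most $L$. These orbits have bounded degree over the base of $t$. If they covered $Y$, some power of the return map would be the identity, contradicting (Y1). So some point of $X$ lies on no $J_\epsilon$-curve of area at most $L$. As $L$ is arbitrary, $c_1^{\Alt}=\infty$.
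\end{proof}

\subsection{Tori that exist for every \texorpdfstring{$J$}{J}}
The next lemma is a simple case of the relation between holomorphic tori and Lefschetz numbers found by Ionel and Parker~\cite{IP}.

\begin{lemma}\label{lem:tori}
Let $\om$ be as in Theorem~\ref{thm:finite}. For every $\om$-tame $J$, there are pairwise disjoint embedded $J$-holomorphic tori $W_1,\dots,W_4$ in the classes $A_1,\dots,A_4$. Moreover, $H_1(W_i;\Z)$ has a positively oriented basis that maps to $(s,\gamma_i)$ in $H_1(X;\Z)$.
\end{lemma}

\begin{proof}
Choose a closed form $\eta_0$ on $Y$, positive on the fibers, whose kernel has a return map with nondegenerate fixed points. Let $J_1$ be the structure~\eqref{eq:Jeps} associated with $(\eta_0,dt)$ and $\epsilon=1$. By~\eqref{eq:orbit tori}, the $J_1$-curves in class $A_i$ are exactly the tori $S^1\times\gamma$, where $\gamma$ is a closed orbit in class $\gamma_i$. By Lemma~\ref{lem:odd}, their number is odd. Adjunction gives $K\cdot A_i=0$, so tori in class $A_i$ have index zero.

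The normal Cauchy--Riemann operator of $S^1\times\gamma$ has the form $\partial_\theta+\mathbf{A}$. Here $\mathbf{A}$ is the self-adjoint asymptotic operator of $\gamma$, which is invertible by nondegeneracy. Expanding in eigenfunctions of $\mathbf{A}$ shows that $\partial_\theta+\mathbf{A}$ is invertible. So all these tori are regular.

We can join $\eta_0+d\theta\wedge dt$ to $\om$ through symplectic forms, by moving $\eta_0$ linearly to $\eta$ and then $dt$ linearly to $\alpha$. Along any path of structures tamed by these forms, the moduli space of genus one curves in class $A_i$ is compact. Indeed, $\pi_2(X)=0$, so a stable limit has no nonconstant sphere components, and its domain is a smooth torus. All these curves are simple because $A_i$ is primitive. The usual cobordism argument shows that their number is odd for generic $\om$-tame $J$. By compactness, there is such a curve $W_i$ for every $\om$-tame $J$. It is embedded by adjunction. The $W_i$ are distinct and $A_i\cdot A_j=0$, so they are disjoint.

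The image of the fundamental class under $\Lambda^2H_1(W_i)\to\Lambda^2H_1(X)$ is determined by the values on $A_i$ of products of classes in $H^1(X)$. It therefore equals $s\wedge\gamma_i$. This bivector is primitive, so $H_1(W_i;\Z)$ maps isomorphically onto $\Z s\oplus\Z\gamma_i$, preserving orientation.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of finiteness}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now prove parts (a) and (b) of Theorem~\ref{thm:finite}. The tori $W_i$ depend on $J$, and we do not control their isotopy classes. So the manifolds built from them may also depend on $J$. The area bound will be uniform because it uses only homological data.

\subsection{Setup}
After rescaling $\om$, we may assume that $[\alpha]$ is a primitive integral class. The area of $A_i$ is the integer $w_i=\alpha(\gamma_i)$, which is positive by Lemma~\ref{lem:tori}. Let $N$ be the least common multiple of the $w_i$. Let $\pi:\hat X\to X$ be the $N$-fold cyclic cover defined by $[\alpha]$, and put
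\[
\hat\om=\tfrac1N\pi^*\om,\qquad V=\vol(\hat X,\hat\om),\qquad\Sigma=\tfrac1N\pi^*[d\theta\wedge\alpha],\qquad\kappa=K_{\hat X}\cdot\Sigma+4 .
\]
The class $\Sigma$ is integral. When $\alpha=dt$, we have $N=1$ and $(\hat X,\hat\om)=(X,\om)$. In all cases $\chi(\hat X)=\sigma(\hat X)=0$, and (Y2) lets us identify $H_1(\hat X;\Q)$ with $H_1(X;\Q)$.

Let $J$ be any $\om$-tame structure, and denote its lift to $\hat X$ by the same letter. Choose a component $\hat W_i$ of $\pi^{-1}(W_i)$ for each $i$, and let $\hat W$ be their union. By Lemma~\ref{lem:tori}, $H_1(\hat W_i;\Z)$ has a positive basis that maps to $(s,u_i)$, where
\[
u_i=\frac N{w_i}\gamma_i .
\]
We denote this basis by $(s,u_i)$ as well. Each $\hat W_i$ has $\hat\om$-area $1$ and self-intersection $0$, and $\Sigma\cdot\hat W_i=1$.

The points $u_i$ lie in the affine plane $\{\alpha=N\}\subset H_1(Y;\Q)$. By~\eqref{eq:barycenter}, $u_4$ lies in the interior of the triangle $u_1u_2u_3$. It follows that
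\begin{equation}\label{eq:bases}
\{u_1-u_2,\;u_3-u_4\}\quad\text{and}\quad\{u_1-u_3,\;u_2-u_4\}\quad\text{are both bases of }\ker[\alpha]\subset H_1(Y;\Q).
\end{equation}

We shall prove the following estimate.

\begin{prop}\label{prop:bound}
Any $k$ points of $\hat X$ lie on a $J$-curve whose $\hat\om$-area is at most
\[
L_k=2\sqrt{(k+1)V}+2V+|\kappa|+1 .
\]
\end{prop}

Apply Lemma~\ref{lem:normal} to $\hat W$. Replacing $\hat\om$ by a cohomologous form changes neither $V$ nor the areas of closed curves. By (C1), applied to the at most $k$ components that contain the points, the conclusion of the proposition survives $C^0$-limits of $J$ and limits of the points. So we may assume that:
\begin{itemize}
\item $\hat\om$ is a product form on a neighborhood $\hat W\times D(\delta)$ of $\hat W$;
\item $J$ is a product, and hence integrable, on this neighborhood;
\item the points $x_1,\dots,x_k$ do not lie on $\hat W$.
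\end{itemize}
After these replacements, $\hat\om$ and $J$ need no longer be pulled back from $X$.

\subsection{Gluing the tori in pairs}
The tori $\hat W_i$ have equal areas. By Moser's theorem, there are symplectomorphisms $g:\hat W_1\to\hat W_2$ and $g':\hat W_3\to\hat W_4$ that act on first homology by
\begin{equation}\label{eq:gluing}
g_*(s)=u_2,\quad g_*(u_1)=-s,\qquad\qquad g'_*(s)=u_4,\quad g'_*(u_3)=-s .
\end{equation}
Both of these matrices have determinant $1$.

Let $0<2\epsilon<\delta$. On $D(\epsilon)\setminus\{0\}$, use action-angle coordinates $(\rho,\phi)\in(0,\epsilon)\times S^1$. Form $Z_\epsilon$ from $\hat X\setminus\hat W$ by identifying the punctured $\epsilon$-neighborhoods of $\hat W_1$ and $\hat W_2$ through
\[
(w,\rho,\phi)\longmapsto(g(w),\epsilon-\rho,-\phi),
\]
and those of $\hat W_3$ and $\hat W_4$ in the same way with $g'$. This is the symplectic sum of~\cite{Go,MW}. The result is a closed connected symplectic manifold $(Z_\epsilon,\om_\epsilon)$ of volume $v=V-2\epsilon$. It contains a symplectic copy of the complement of $\hat W\times\overline{D(\epsilon)}$.

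\begin{lemma}\label{lem:Betti}
We have $b_1(Z_\epsilon)=b_2(Z_\epsilon)=2$ and $b_2^+(Z_\epsilon)=1$.
\end{lemma}

\begin{proof}
We use rational coefficients. The space $H_1(Z_\epsilon)$ is the direct sum of $\Q^2$, spanned by loops crossing the two necks, and the quotient $Q$ of $H_1(\hat X\setminus\hat W)$ by the gluing relations. We show that $Q=0$.

The map $H_1(\hat X\setminus\hat W)\to H_1(\hat X)$ is onto, and its kernel is spanned by the meridians $\mu_1,\dots,\mu_4$. These satisfy $\sum_i(A\cdot\hat W_i)\mu_i=0$ for every $A\in H_2(\hat X)$. Take $A=\pi^*([d\theta]\cup b)$ with $b\in H^1(Y;\Q)$, so that $A\cdot\hat W_i=b(u_i)$. In $Q$ we also have $\mu_2=-\mu_1$ and $\mu_4=-\mu_3$. Thus
\[
b(u_1-u_2)\,\mu_1+b(u_3-u_4)\,\mu_3=0\quad\text{for all }b .
\]
By~\eqref{eq:bases}, all meridians vanish in $Q$. Hence $Q$ is the quotient of $H_1(\hat X)=\Q s\oplus H_1(Y)$ by the relations~\eqref{eq:gluing}, namely
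\[
s=u_2=u_4,\qquad -s=u_1=u_3 .
\]
By~\eqref{eq:bases} again, these relations kill $\ker[\alpha]$. So all the $u_i$ have the same image $u$ in $Q$, and $s$ and $u$ span $Q$. Finally $s=u=-s$, so $Q=0$ and $b_1=2$.

The sum changes neither the Euler characteristic nor the signature. Both therefore vanish, which gives $b_2=2$ and $b_2^+=1$.
\end{proof}

\begin{lemma}\label{lem:class}
There is a class $B\in H_2(Z_\epsilon;\Z)$ that satisfies the hypotheses of Proposition~\ref{prop:SW} and has area at most $L_k$.
\end{lemma}

\begin{proof}
Let $e$ be the class of a torus $\hat W_1\times\{z\}$, with $z\neq0$. Then $e\cdot e=0$, $K\cdot e=0$ and $[\om_\epsilon]\cdot e=1$.

Represent $\Sigma$ by a surface that meets $\hat W\times D(\delta)$ in normal discs, and remove the part where $\rho<\epsilon/2$. As $\Sigma\cdot\hat W_i=1$, the boundary that this leaves on the $i$th $3$-torus is homologous there to $-\mu_i$. These boundaries cancel in homology under the gluing. So the remaining surface closes up to a class $f\in H_2(Z_\epsilon;\Z)$ with $f\cdot e=1$. On the necks, trivialize the tangent bundle using $\partial_\phi$ and a translation-invariant framing of the torus factor. Around each meridian, this differs by one twist from a trivialization that extends over the normal disc. Hence
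\[
K\cdot f=K_{\hat X}\cdot\Sigma+\sum_{i=1}^4\Sigma\cdot\hat W_i=\kappa .
\]

Put $f_0=f-\frac12(f\cdot f)e$. Then $f_0\cdot f_0=0$, $f_0\cdot e=1$, and $2f_0$ is integral. By Lemma~\ref{lem:Betti}, the classes $e$ and $f_0$ form a basis of $H_2(Z_\epsilon;\R)$. The pairings above, together with $[\om_\epsilon]^2=2v$, give
\[
K=\kappa e,\qquad[\om_\epsilon]=f_0+ve .
\]
Let $m$ be the least even integer with $m\geq\sqrt{(k+1)/V}$, and set
\[
n=\Big\lceil\frac{k+1}m\Big\rceil+|\kappa|,\qquad B=mf_0+ne .
\]
Then $B$ is integral and
\[
B\cdot B-K\cdot B=m(2n-\kappa)\geq2k+2,\qquad[\om_\epsilon]\cdot B=mv+n>\kappa=[\om_\epsilon]\cdot K .
\]
Finally, $mv\leq\sqrt{(k+1)V}+2V$ and $n\leq\sqrt{(k+1)V}+|\kappa|+1$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:bound}}
Let $U_\epsilon$ be the complement of $\hat W\times\overline{D(2\epsilon)}$ in $\hat X$. We also regard it as a subset of $Z_\epsilon$. For small $\epsilon$, it contains $x_1,\dots,x_k$. Extend $J$ from the closure of $U_\epsilon$ to an $\om_\epsilon$-tame structure on $Z_\epsilon$, choosing the extension compatible if $J$ is compatible.

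By Proposition~\ref{prop:SW} and Lemmas~\ref{lem:Betti} and~\ref{lem:class}, there is a holomorphic curve in $Z_\epsilon$ through $x_1,\dots,x_k$ of area at most $L_k$. The intersection of its image with $U_\epsilon$ is a relatively closed $J$-holomorphic subvariety $C_\epsilon\subset U_\epsilon$. It contains the $k$ points and has $\hat\om$-area at most $L_k$.

Now let $\epsilon\to0$, keeping $J$ fixed. The sets $U_\epsilon$ exhaust $\hat X\setminus\hat W$. The structure $J$ is compatible with a symplectic form on $\hat X$, either by assumption or by~\cite{OA}. On $J$-complex lines this form is comparable to $\hat\om$. So (C2) gives a limit subvariety $C\subset\hat X\setminus\hat W$ that contains $x_1,\dots,x_k$ and has $\hat\om$-area at most $L_k$.

Near $\hat W$ the structure $J$ is integrable, and $\hat W$ is a complex curve. By (C3), the closure of $C$ is a compact $J$-holomorphic subvariety of $\hat X$. It meets $\hat W$ in finitely many points, so it has the same area as $C$. Its normalization is the required $J$-curve. \qed

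\subsection{Proof of Theorem~\ref{thm:finite}(a) and (b)}
Given an $\om$-tame $J$ and $k$ points of $X$, lift the points to $\hat X$, apply Proposition~\ref{prop:bound}, and project the curve back to $X$. The constants $N$, $V$ and $\kappa$ depend neither on $J$ nor on the points. Hence
\[
c_k^{\tame}(X,\om)\leq NL_k<\infty,
\]
which proves (a).

If $\alpha=dt$, then $N=1$ and $V=\vol(X,\om)$, so $c_k^{\tame}(X,\om)\leq\sqrt{4kV}+O(1)$. The matching lower bound is the usual one from ball packings. By~\cite{BHO}, there is an integer $M$ such that $X$ contains $M$ disjoint balls of any capacity less than $a=\sqrt{2V/M}$. The $l$th capacity of a ball of capacity $a$ is at least $a(\sqrt{2l}-\frac32)$~\cite{Hu}. The monotonicity and disjoint union properties in~\cite{Hu} then give, for $k\geq M$,
\[
c_k^{\Alt}(X,\om)\geq Ma\Big(\sqrt{2\lfloor k/M\rfloor}-\tfrac32\Big)\geq\sqrt{4(k-M)V}-\tfrac32Ma .
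\]
Since $c_k^{\Alt}\leq c_k^{\tame}$, this proves (b). \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
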